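\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\parskip=\medskipamount
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\B{\mathbb{B}}
\def\cQ{\mathcal{Q}}
\def\eps{\varepsilon}
\def\fpd#1#2{\frac{\partial #1}{\partial #2}}
\def\pf{\noindent{\sc Proof:}\ \ }
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{\bf Theorem}
\newtheorem{prop}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{dfn}{\bf Definition}

\begin{document}

\title{Time-dependent Lagrangian systems on Lie algebroids and the failure of
Moser's interpolation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Keywords: Lie algebroids, Lie groupoids, time-dependent Lagrangians, twist maps.

AMS classification: 37J51, 70H03, 22A22, 49J45

\vspace{1cm}

\begin{quote}
{\bf Abstract.} {\small By a theorem of Moser, a monotone twist map of the annulus is the
time-one map of a time-dependent Lagrangian system satisfying the Legendre condition. We
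prove that this fails for every number $n\geq 2$ of degrees of freedom. There are real
analytic twist maps of $T^*\T^n$, uniformly close to free motion and with twist matrix
uniformly close to the identity, which are not the time-one map of any Hamiltonian with
positive definite fibre Hessian. The obstruction is local and it is generic. On any Lie
groupoid with an orbit of dimension at least two, the discrete Lagrangians which arise as
least actions of time-dependent Lagrangians on the Lie algebroid are nowhere dense, in the
topology which controls the first derivatives and the mixed Hessian.}
\end{quote}

\newpage

\section{Introduction}

Weinstein's paper \cite{Wein} contains two Lagrangian theories. In the continuous one, the
Lagrangian is a function on a Lie algebroid $V$. In the discrete one, it is a function $\ell$
on a Lie groupoid $G$. Sarlet, Mestdag and Mart\'{\i}nez \cite{SMM,MMS} extended the
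continuous theory to non-autonomous systems by introducing affine Lie algebroids. In
coordinates $(t,u^i)$ on the base and $v^\alpha$ on the fibres, their equations read
\begin{equation}
\begin{array}{rcl}
\dot u^i &=& \rho^i_\alpha v^\alpha+\lambda^i,\\[1mm]
\displaystyle\frac{d}{dt}\left(\fpd{L}{v^\alpha}\right) &=&
\displaystyle\rho^i_\alpha\fpd{L}{u^i}
-(C^\gamma_{\alpha\beta}v^\beta-C^\gamma_\alpha)\fpd{L}{v^\gamma}.
\end{array}\label{lagreq}
\end{equation}
One passes from the continuous theory to the discrete one by integrating $L$ along solutions
over a fixed time interval. The result is known as the exact discrete Lagrangian
\cite{MW,MMM}. The subject of this paper is the way back. An autonomous system conserves
energy, so it cannot be expected to reproduce a given discrete system. The real question is
whether the time-dependent systems (\ref{lagreq}) can.

In its basic case, this question is older than the algebroid formalism. Let $S(q,Q)$ be a
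smooth function on $\R^n\times\R^n$, invariant under the diagonal action of $\Z^n$. Write
$S_{11}$, $S_{12}$, $S_{22}$ for the blocks of its Hessian, and assume the positive twist
condition of \cite{MMSt,Gole}: for some $a>0$,
\begin{equation}
v^TS_{12}(q,Q)\,v\leq -a|v|^2\qquad\mbox{for all }q,Q,v. \label{twist}
\end{equation}
The relations $p=-\partial S/\partial q$ and $P=\partial S/\partial Q$ then define a
symplectic twist map $f:(q,p)\mapsto(Q,P)$ of $T^*\T^n$. A Hamiltonian $H(t,q,p)$ is called
{\em optical\/} if $\partial^2H/\partial p^2$ is positive definite, which is the Legendre
condition for the associated Lagrangian. Is $f$ the time-one map of an optical Hamiltonian?

Moser \cite{Moser} gave a positive answer for twist maps of the annulus. His theorem is what
makes Mather's theory of time-periodic Lagrangians \cite{Mather} a generalization of the
Aubry--Mather theory of twist maps. Bialy and Polterovich \cite{BP} extended it to any $n$
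under the assumption that $S_{12}$ is a symmetric matrix at every point. For $n\geq2$, that
assumption is a system of partial differential equations on $S$. Without it, Gol\'e
\cite{Gole} obtained an interpolating Hamiltonian, but not the Legendre condition. To the best
of our knowledge, the general question has remained open.

We show that the answer is negative for every $n\geq2$. The counterexamples of
Theorem~\ref{thm1} have the form
\begin{equation}
S(q,Q)=\tfrac12|Q-q|^2+U_1(q_1,Q_2)+U_2(q_2,Q_1), \label{example}
\end{equation}
where $U_1$ and $U_2$ are trigonometric polynomials whose first derivatives and mixed second
derivatives are as small as we please. They also have $S_{11}$ and $S_{22}$ positive
definite, as in Herman's notion of positive twist \cite{Herman}. Theorem~\ref{thm2} shows
that such behaviour is the rule. If a Lie groupoid has an orbit of dimension at least two,
every discrete Lagrangian on it has a small, localized perturbation which cannot be
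interpolated, and this property persists under further perturbation.

The idea behind (\ref{example}) is the following. The term $U_1$ couples the initial value of
the first coordinate to the final value of the second. A continuous motion can imitate it by
moving the second coordinate first, then applying a kick, and then moving the first
coordinate. We construct $U_1$ in such a way that, in an averaged sense, this order is forced.
The term $U_2$ forces the opposite order.

Several tools are borrowed from elsewhere. Lemma~\ref{crossing} is an infinitesimal form of
the classical fact that crossing extremals can be shortened. It is phrased in terms of the
indefinite metric which Kim and McCann \cite{KM} attach to a transport cost. The
parametrization in Lemma~\ref{graph} is Minty's, as used for general costs in \cite{MPW}.
Lemma~\ref{osc} is a variant of Ornstein's $L^1$ non-inequality \cite{Orn}, in the version for
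separately convex functions due to Conti, Faraco and Maggi \cite{CFM}. Our proof of it uses
products of Riesz type, in the spirit of \cite{KW}.

In Section~2, we say what it means to interpolate a discrete Lagrangian. In Section~3, we
extract from an interpolation a Lipschitz surface, which we call a bridge. In Section~4, we
construct a function which has no bridge. The two theorems are stated and proved in
Section~5, and the last section discusses what remains open. Two technical proofs are
deferred to an appendix.

\section{Discrete Lagrangians and their interpolation}

Let $G$ be a Lie groupoid over $N$, with source $\sigma$ and target $\tau$. Let $V$ be its Lie
algebroid, of rank $n$. Then $\R\times V\rightarrow\R\times N$ is an affine Lie algebroid in
the sense of \cite{SMM}. Every affine Lie algebroid having a section $e_0$ with complete
anchor is such a product of $\R$ with a Lie algebroid, because the flow of the derivation
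$[e_0,\cdot\,]$ identifies the structures at different times.

It is convenient to work on a source fibre $\cQ$ of $G$, which is an $n$-dimensional manifold.
A Lagrangian $L(t,v)$ on $\R\times V$ defines the ordinary Lagrangian
$L(t,\dot\gamma\gamma^{-1})$ for curves $\gamma$ in $\cQ$. Under
$\gamma\mapsto\dot\gamma\gamma^{-1}$, its extremals correspond to the solutions of
(\ref{lagreq}) (cf.\ \cite{Wein}). The words `extremal', `action' and `second variation' will
refer to this ordinary Lagrangian, and second variations are taken with fixed endpoints.

\begin{dfn}
A discrete Lagrangian is a smooth function $\ell$ on an open set $\Omega\subset G$. Its lift to
a source fibre $\cQ$ is $S(q,Q)=\ell(Qq^{-1})$. Its mixed Hessian is the bilinear form
$S_{12}(q,Q)$ on $T_q\cQ\times T_Q\cQ$.
\end{dfn}

By right invariance, the mixed Hessian amounts to a bilinear form $\ell_{12}(g)$ on
$V_{\sigma(g)}\times V_{\tau(g)}$. Its non-degeneracy is the usual regularity condition. After
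choosing metrics on $G$ and $V$, we put, for compact $K\subset\Omega$,
\begin{equation}
\|\ell\|_K=\sup_K\big(|\ell|+|d\ell|+|\ell_{12}|\big). \label{norm}
\end{equation}
We call the topology defined by these seminorms the {\em twist topology}.

\begin{dfn}\label{interp}
A discrete Lagrangian $\ell$ is interpolable if there exist a $C^2$ Lagrangian $L$ on an open
subset of $[0,1]\times V$, with positive definite fibre Hessian, and curves
$\gamma_g:[0,1]\rightarrow\sigma^{-1}(\sigma(g))$ for $g\in\Omega$, such that:
\begin{enumerate}
\item $\gamma_g$ runs from the unit to $g$, and $(t,g)\mapsto\dot\gamma_g(t)$ is of class $C^1$;
\item each $\gamma_g$ is an extremal with non-negative second variation;
\item the action of $\gamma_g$, as a function of $g$, has the same mixed Hessian as $\ell$.
\end{enumerate}
\end{dfn}

For $q,Q\in\cQ$ with $Qq^{-1}\in\Omega$, the curve $\gamma_{q,Q}(t)=\gamma_{Qq^{-1}}(t)\,q$ is
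an extremal from $q$ to $Q$. If $p(t)$ is its momentum, its action $A(q,Q)$ satisfies
\begin{equation}
dA=p(1)\cdot dQ-p(0)\cdot dq. \label{firstvar}
\end{equation}
In particular $A$ is of class $C^2$, so that the third condition makes sense. The case of
interest is the one where $\gamma_g$ minimizes the action and $\ell(g)$ is the minimum. The
definition asks for less, which makes a negative result stronger.

The functions $S$ of the introduction are the discrete Lagrangians on the fundamental groupoid
$(\R^n\times\R^n)/\Z^n$ of the torus. For them, the condition on the second variation is
automatic.

\begin{prop}\label{torus}
Let $S$ satisfy (\ref{twist}). Suppose that its twist map is the time-one map of an optical
Hamiltonian $H$ of class $C^2$ on $[0,1]\times T^*\T^n$. Then $S$ is interpolable.
\end{prop}

\pf Lift the flow to $\R^n\times\R^n$. Its time-one map is the map defined by $S$, followed by
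a translation over some $k\in\Z^n$. Replacing $H$ by $H(t,q+tk,p)-k\cdot p$, we may assume that
$k=0$. Let $L$ be the Legendre transform of $H$. There is exactly one solution from $q$ to $Q$.
It depends in a $C^1$ way on $(q,Q)$, and by (\ref{firstvar}) its action is $S$ plus a constant.

Let $I_{q,Q}$ be its second variation, a quadratic form on $H^1_0([0,1],\R^n)$. It is the sum
of a coercive form and a compact one. Its kernel consists of the Jacobi fields which vanish at
both ends, and is zero by (\ref{twist}). So $I_{q,Q}$ is represented by an invertible operator,
which depends continuously on $(q,Q)$. The set where it is positive is therefore open and
closed. It remains to find one solution with non-negative second variation.

Choose $R$ such that all solutions starting on the zero section stay in $|p|<R$. Let $\chi(p)$
have compact support and be equal to $1$ for $|p|\leq R+1$. Let $\kappa(p)$ be a smooth convex
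function which vanishes for $|p|\leq R$, has positive definite Hessian for $|p|>R$, and is
quadratic at infinity. For a large constant $C$, the Hamiltonian $H'=\chi H+C\kappa$ is optical
and superlinear, and its flow is complete. By Tonelli's theorem (see \cite{Mather}), the action
of its Lagrangian attains a minimum on the set of all absolutely continuous curves
$[0,1]\rightarrow\T^n$, and a minimizer is an extremal. As its endpoints are free, it has
$p(0)=0$. It is thus a solution for $H$ which stays in $|p|<R$, where $H'=H$. Being a minimizer,
it has non-negative second variation. \qed

\section{Extremals through a common point}

Let $c(x,y)$ be a smooth function on an open subset of a product of two $n$-dimensional
manifolds. We write $c_{xy}$ for its mixed Hessian and put
\[
\omega_c=\sum_{i,k}\frac{\partial^2c}{\partial x_i\partial y_k}\,dx_i\wedge dy_k .
\]

\begin{dfn}
A sweep for $c$ is a family $z_t(x,y)$, $0\leq t\leq1$, of $C^1$ maps into an $n$-dimensional
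manifold, with $z_t$ and $Dz_t$ continuous in $(t,x,y)$, such that:
\begin{enumerate}
\item[\rm(S1)] $\ker Dz_0=\{\delta x=0\}$ and $\ker Dz_1=\{\delta y=0\}$;
\item[\rm(S2)] $\omega_c$ vanishes on $\ker Dz_t$;
\item[\rm(S3)] $\delta x^Tc_{xy}\,\delta y\geq0$ for all $(\delta x,\delta y)\in\ker Dz_t$.
\end{enumerate}
\end{dfn}

These conditions are not affected by separate changes of the coordinates $x$ and $y$, by
multiplying $c$ by a positive constant, or by adding to $c$ functions of $x$ alone and of $y$
alone.

\begin{lemma}\label{crossing}
If $\ell$ is interpolable, then $z_t(q,Q)=\gamma_{q,Q}(t)$ is a sweep for its lift $S$.
\end{lemma}

\pf Property (S1) is clear. Fix one extremal, and use coordinates, possibly time-dependent,
along it. A vector $(\delta q,\delta Q)$ determines a Jacobi field
$\xi(t)=Dz_t(\delta q,\delta Q)$ and a variation $\eta(t)$ of the momentum. For two Jacobi
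fields, the Wronskian $\eta\cdot\xi'-\eta'\cdot\xi$ does not depend on $t$. At $t=0$ it is the
value of $\sum dp_i(0)\wedge dq_i$, and this form is $\omega_A=\omega_S$ by (\ref{firstvar}).
If both fields vanish at time $t$, the Wronskian is zero. This proves (S2).

Property (S3) is trivial for $t=0$ and $t=1$. Let $0<t<1$ and $\xi(t)=0$. Write
$\xi=\xi^0+\xi^1$, where $\xi^0$ comes from $(\delta q,0)$ and $\xi^1$ from $(0,\delta Q)$.
Define $\zeta$ to be $\xi^1$ on $[0,t]$ and $-\xi^0$ on $[t,1]$. It is continuous and vanishes
at both ends. Along a Jacobi field, the integrand of the second variation $I$ is the time
derivative of $\eta\cdot\xi$. Since $\xi^1(t)=-\xi^0(t)$, we obtain
\[
0\leq I(\zeta)=(\eta^1\cdot\xi^1-\eta^0\cdot\xi^0)(t)=(\eta^0\cdot\xi^1-\eta^1\cdot\xi^0)(t).
\]
The last expression is a Wronskian. Its value at time $0$ is
$-\eta^1(0)\cdot\delta q=\delta q^TS_{12}\,\delta Q$. \qed

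The level sets of a sweep obey a uniform estimate, in which the Lagrangian does not appear. Let
$\B$ be the open ball of radius $2$ about the origin of $\R^n\times\R^n$. Matrices are measured
in the operator norm.

\begin{lemma}\label{graph}
Let $z_t$ be a sweep for a function $c$ on $\B$ with $\|c_{xy}-I\|\leq\frac12$. Then there are
$C^1$ maps $m\mapsto(x_t(m),y_t(m))$ from the closed unit ball of $\R^n$ into $\B$, depending
continuously on $t$ in the $C^1$ norm, such that
\[
x_t(m)+y_t(m)=m,\qquad z_t(x_t(m),y_t(m))=z_t(0,0).
\]
They vanish at $m=0$ and are $\sqrt2$-Lipschitz. Moreover $x_0(m)=0$ and $x_1(m)=m$.
\end{lemma}

The proof is given in the appendix. As $t$ goes from $0$ to $1$, these graphs move from
$\{x=0\}$ to $\{y=0\}$. We shall keep only one of them, taken halfway, and only those of its
properties which survive uniform limits.

Let $D$ be the closed unit disc in the plane with coordinates $m=(m_1,m_2)$. For Lipschitz
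functions $F$ and $F'$ on $D$, we write
\[
\{F,F'\}=\fpd{F}{m_1}\fpd{F'}{m_2}-\fpd{F}{m_2}\fpd{F'}{m_1}.
\]
From now on, numerical subscripts on $x$ and $y$ denote components.

\begin{dfn}
Let $c$ be a smooth function on $\R^2\times\R^2$. A bridge for $c$ is a $\sqrt2$-Lipschitz map
$(x,y):D\rightarrow\R^2\times\R^2$, vanishing at $0$ and with $x(m)+y(m)=m$, such that:
\begin{enumerate}
\item[\rm(B1)] almost everywhere, $\det\big((1-s)Dx+sDy\big)\geq0$ for all $s\in[0,1]$;
\item[\rm(B2)] almost everywhere, $\sum_{i,k}c_{x_iy_k}(x,y)\{x_i,y_k\}=0$;
\item[\rm(B3)] the mean value of $\tr Dx$ over $D$ is $1$.
\end{enumerate}
\end{dfn}

By the Lipschitz bound, the bracket of any two components of a bridge is at most $2$ in
absolute value. By the symmetry of $c_{xx}$, condition (B2) can be written as
\begin{equation}
\sum_i\{x_i,c_{x_i}(x,y)\}=0. \label{weakB2}
\end{equation}

We shall repeatedly use the classical weak continuity of Jacobians, in the following form. Let
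$F_j\rightarrow F$ and $F'_j\rightarrow F'$ uniformly, all these functions being Lipschitz, and
let the Lipschitz constants of {\em one\/} of the two sequences be bounded. Then
\begin{equation}
\{F_j,F'_j\}\rightarrow\{F,F'\}\quad\mbox{as distributions in the interior of }D. \label{weak}
\end{equation}
Indeed, say that the gradients of the $F'_j$ are bounded, so that they converge weak-$*$. For a
test function $\chi$ we have $\int\chi\{F_j,F'_j\}=-\int F_j\{\chi,F'_j\}$, and we can pass to
the limit on the right.

\begin{lemma}\label{compact}
Let $c^j$ and $c$ be smooth, with $c^j\rightarrow c$ in $C^1$ on compact sets. Given a bridge
for each $c^j$, a subsequence of these bridges converges uniformly to a bridge for $c$.
\end{lemma}

\pf A subsequence converges uniformly by the Arzel\`a--Ascoli theorem. The derivatives converge
weak-$*$, which gives (B3). Conditions (B1) and (\ref{weakB2}) pass to the limit by
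(\ref{weak}). \qed

The next result reduces our problem to two degrees of freedom. For $x\in\R^n$ we write
$x=(x',x'')$, with $x'\in\R^2$ and $x''\in\R^{n-2}$.

\begin{prop}\label{reduction}
Let $n\geq2$ and let $c$ be smooth on $\R^2\times\R^2$, with $\|c_{xy}-I\|\leq\frac14$. Let
$c^j$ be smooth functions on $\B$ which converge to $c(x',y')+x''\cdot y''$ uniformly, together
with their first derivatives and mixed Hessians. If every $c^j$ has a sweep, then $c$ has a
bridge.
\end{prop}

\pf For large $j$, apply Lemma~\ref{graph} to $c^j$ and restrict the resulting maps to the disc
$m''=0$, which we identify with $D$. On this disc $y''=-x''$. The mean value of $\tr Dx'$
depends continuously on $t$, and equals $0$ for $t=0$ and $2$ for $t=1$. Choose $t$ such that it
equals $1$, and call the corresponding map $(x^j,y^j)$. A subsequence converges uniformly to a
map $(x,y)$. We claim that $(x',y')$ is a bridge. The Lipschitz bound and (B3) are clear.

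By (S2), we have $\sum_{i=1}^n\{x^j_i,c^j_{x_i}(x^j,y^j)\}=0$, and this passes to the limit by
(\ref{weak}). In the limit, a term with $i\geq3$ is $\{x_i,y_i\}=\{x_i,-x_i\}=0$. What remains
is (\ref{weakB2}).

For (B1), it is enough by (\ref{weak}) to show that
\[
\liminf_{j\rightarrow\infty}\ \min_{m\in D,\ s\in[0,1]}
\det\big((1-s)D(x^j)'+sD(y^j)'\big)\geq0 .
\]
Suppose that this fails, and take a limit of the derivatives at suitable points. We obtain
linear maps $\xi,\eta:\R^2\rightarrow\R^n$ with $\xi'+\eta'=I$ and $\xi''=-\eta''$, such that
$\det((1-s)\xi'+s\eta')<0$ for some $s\in[0,1]$. By (S3), they satisfy
\[
(\xi'v)^TB\,(\eta'v)-|\xi''v|^2\geq0\qquad\mbox{for all }v\in\R^2,
\]
where $B$ is a value of $c_{xy}$. The determinant is positive for $s=\frac12$, so it vanishes
for some $s\in(0,1)$. Take $v\neq0$ in the corresponding kernel. Since $\xi'v+\eta'v=v$, the
vectors $\xi'v$ and $\eta'v$ are non-zero and point in opposite directions. As
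$\|B-I\|\leq\frac14$, it follows that $(\xi'v)^TB\,(\eta'v)<0$. This is a contradiction. \qed

\section{A function without bridges}

In this section, $a$ and $b$ denote the coordinates on $\T^2=\R^2/\Z^2$. The construction rests
on the following fact, which is proved in the appendix.

\begin{lemma}\label{osc}
For all $M>0$ and $\eps>0$, there are real trigonometric polynomials $\phi$ and $W$ on $\T^2$
such that
\begin{equation}
\phi_{aa},\,\phi_{bb}\geq-1,\qquad \int_{\T^2}\phi_{ab}W_{ab}\geq M, \label{phicond}
\end{equation}
and
\begin{equation}
|W_{ab}|\leq\eps,\qquad W_{aa},\,W_{bb}\geq-\eps. \label{Wcond}
\end{equation}
\end{lemma}

For a positive integer $k$ we put $W^k(a,b)=k^{-2}W(ka,kb)$. These functions satisfy
(\ref{Wcond}) as well, and they tend to zero in $C^1$. The next lemma shows that they
nevertheless leave a trace on the bridges.

\begin{lemma}\label{estimate}
Let $\phi$ and $W$ satisfy (\ref{phicond}). Let $R(a,b)$ be a smooth function with
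$\sup|\phi_{ab}|\cdot\sup|R_{ab}|\leq1$. Suppose that, for a sequence of integers
$k\rightarrow\infty$, the functions
\[
x\cdot y+W^k(x_1,y_2)+R(x_2,y_1)
\]
have bridges which converge uniformly. Then the limit satisfies $\{x_1,y_2\}\leq6/M$ almost
everywhere.
\end{lemma}

\pf Consider the bridge with index $k$. Condition (B2) reads
\begin{equation}
\{x_1,y_1\}+\{x_2,y_2\}=-W^k_{ab}\{x_1,y_2\}-R_{ab}\{x_2,y_1\}. \label{B2explicit}
\end{equation}
Put $\Phi(a,b)=\frac12(a^2+b^2)+k^{-2}\phi(ka,kb)$, so that $\Phi_{aa}\geq0$ and
$\Phi_{bb}\geq0$. We evaluate $\Phi$ and its derivatives at $(a,b)=(x_1,y_2)$. The chain rule
gives
\begin{align*}
\{\Phi_a,x_2\}+\{y_1,\Phi_b\}={}&\Phi_{aa}\{x_1,x_2\}+\Phi_{bb}\{y_1,y_2\}\\
&-\Phi_{ab}\big(\{x_1,y_1\}+\{x_2,y_2\}\big).
\end{align*}
The first two terms on the right are non-negative, by (B1) with $s=0$ and $s=1$. In the third we
substitute (\ref{B2explicit}) and use $|\Phi_{ab}R_{ab}\{x_2,y_1\}|\leq2$. With
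$F=\phi_{ab}W_{ab}$, the result is
\begin{equation}
F(kx_1,ky_2)\{x_1,y_2\}\leq\{\Phi_a,x_2\}+\{y_1,\Phi_b\}+2. \label{key}
\end{equation}

Now let $k\rightarrow\infty$. We have $\Phi_a-a\rightarrow0$ and $\Phi_b-b\rightarrow0$
uniformly. By (\ref{weak}), the right-hand side of (\ref{key}) tends to
$\{x_1,x_2\}+\{y_1,y_2\}+2$, computed for the limit map. This is at most $6$.

For the left-hand side, let $\bar F\geq M$ be the mean value of $F$. Write
$F=\bar F+\partial_aE+\partial_bE'$, with $E$ and $E'$ smooth and periodic. The left-hand side
then equals
\[
\bar F\{x_1,y_2\}+\{k^{-1}E(kx_1,ky_2),y_2\}+\{x_1,k^{-1}E'(kx_1,ky_2)\}.
\]
By (\ref{weak}), the last two terms tend to zero. So the limit map satisfies
$\bar F\{x_1,y_2\}\leq6$. \qed

The notion of a bridge is invariant under interchanging the indices $1$ and $2$ simultaneously
in $x$, $y$ and $m$. This reverses the sign of the bracket. Hence Lemma~\ref{estimate} has a
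mirror image: for the functions $x\cdot y+R(x_1,y_2)+W^k(x_2,y_1)$, the limit satisfies
$\{y_1,x_2\}\leq6/M$. We now combine the two versions, on widely separated scales.

\begin{prop}\label{nobridge}
For every $\eps>0$, there are trigonometric polynomials $Z_1$ and $Z_2$ on $\T^2$, both
satisfying (\ref{Wcond}), such that the function
\begin{equation}
c(x,y)=x\cdot y+Z_1(x_1,y_2)+Z_2(x_2,y_1) \label{cost}
\end{equation}
has no bridge.
\end{prop}

\pf Suppose that every such function has a bridge. Fix $M>0$. Lemma~\ref{osc} first provides a
pair $(\tilde\phi,\tilde W)$ for $M$ and $\eps$. Next choose $0<\eps'\leq\eps$ with
$\eps'\sup|\tilde\phi_{ab}|\leq1$, and take a pair $(\phi,W)$ for $M$ and $\eps'$. For all $k$
and $l$, the function
\[
x\cdot y+W^k(x_1,y_2)+\tilde W^l(x_2,y_1)
\]
has a bridge. We take three successive limits, each along a subsequence given by
Lemma~\ref{compact}.

First keep $k$ fixed and let $l\rightarrow\infty$. The mirror image of Lemma~\ref{estimate}
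applies, with $R=W^k$. It gives a bridge for $x\cdot y+W^k(x_1,y_2)$ with
$\{y_1,x_2\}\leq6/M$.

Next let $k\rightarrow\infty$. The inequality just obtained persists, by (\ref{weak}).
Lemma~\ref{estimate} applies with $R=0$, and gives $\{x_1,y_2\}\leq6/M$ in addition.

Finally let $M\rightarrow\infty$. We arrive at a bridge for $x\cdot y$ such that
\begin{equation}
\{x_1,y_2\}+\{y_1,x_2\}\leq0\quad\mbox{almost everywhere}. \label{mixed}
\end{equation}

It remains to show that no such bridge exists. Since $y=m-x$, condition (B2) says that $Dx$ is
symmetric. Let $\mu_1,\mu_2$ be its eigenvalues at a point, and consider the quadratic form
\[
(u,v)\mapsto\det(u\,Dx+v\,Dy)=\big(u\mu_1+v(1-\mu_1)\big)\big(u\mu_2+v(1-\mu_2)\big).
\]
It is non-negative for $uv\geq0$, by (B1). Its coefficient of $uv$ is the left-hand side of
(\ref{mixed}), so it is non-negative for $uv\leq0$ too. Its discriminant $(\mu_1-\mu_2)^2$ must
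therefore vanish.

Thus $Dx=\mu I$ almost everywhere, for some bounded function $\mu$. In the sense of
distributions, $\partial_2\mu=\partial_1\partial_2x_1=0$, and likewise $\partial_1\mu=0$. So
$\mu$ is constant, and $\mu=\frac12$ by (B3). But then the left-hand side of (\ref{mixed})
equals $2\mu(1-\mu)=\frac12$, a contradiction. \qed

\section{Failure of interpolation}

We can now answer the question of the introduction.

\begin{thm}\label{thm1}
Let $n\geq2$ and $0<\eps\leq\frac14$. There are trigonometric polynomials $U_1,U_2$ on $\T^2$, of
$C^1$ norm less than $\eps$, such that
\[
S(q,Q)=\tfrac12|Q-q|^2+U_1(q_1,Q_2)+U_2(q_2,Q_1)
\]
has the following properties:
\begin{enumerate}
\item $\|S_{12}+I\|\leq\eps$, $\ S_{11}\geq(1-\eps)I$ and $S_{22}\geq(1-\eps)I$ everywhere;
\item the real analytic twist map of $T^*\T^n$ generated by $S$ is not the time-one map of any
optical Hamiltonian of class $C^2$ on $[0,1]\times T^*\T^n$.
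\end{enumerate}
\end{thm}

\pf Take $Z_1$, $Z_2$ and $c$ from Proposition~\ref{nobridge}, and put
$U_i(a,b)=k^{-2}Z_i(ka,-kb)$ for a large integer $k$. The $C^1$ bound is clear, and the first
property follows from (\ref{Wcond}). In the coordinates $x=kq$ and $y=-kQ$, we have
\[
k^2S=\tfrac12|x|^2+\tfrac12|y|^2+c(x',y')+x''\cdot y''.
\]
Suppose that the second property fails. Then $S$ is interpolable by Proposition~\ref{torus}, so
$c(x',y')+x''\cdot y''$ has a sweep by Lemma~\ref{crossing}. Proposition~\ref{reduction}, applied
to a constant sequence, gives a bridge for $c$. But $c$ has none. \qed

The obstruction sits in an arbitrarily small region, where every regular discrete Lagrangian
looks bilinear. It can therefore be planted in any system.

\begin{thm}\label{thm2}
Let $\ell$ be a discrete Lagrangian on an open subset $\Omega$ of a Lie groupoid $G$. Let
$g_0\in\Omega$ be an arrow lying over an orbit of dimension at least two, and let
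$K\subset\Omega$ be a compact neighbourhood of $g_0$. For every $\eps>0$, there are a smooth
function $w$ supported in $K$, with $\|w\|_K<\eps$, and a number $\delta>0$, such that no
discrete Lagrangian $\ell'$ on $\Omega$ with
\[
\|\ell'-\ell-w\|_K<\delta
\]
is interpolable. In particular, the interpolable discrete Lagrangians on $\Omega$ are nowhere
dense in the twist topology.
\end{thm}

\pf Let $q_0$ be the unit at $\sigma(g_0)$, let $Q_0=g_0$, and let $\cQ$ be the source fibre
containing them. The target map is a submersion from $\cQ$ onto the orbit. So we can choose
pairs of functions $x'=(x_1,x_2)$ and $y'=(y_1,y_2)$ on $N$, vanishing at $\sigma(g_0)$ and
$\tau(g_0)$ respectively, whose pull-backs under $\tau$ are submersions at $q_0$ and $Q_0$
respectively. We use the same names for the pull-backs. Let $X''\subset T_{q_0}\cQ$ and
$Y''\subset T_{Q_0}\cQ$ be the kernels of their differentials.

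We first arrange that both $B=S_{12}(q_0,Q_0)$ and its restriction to $X''\times Y''$ are
non-degenerate. The differential of $(q,Q)\mapsto Qq^{-1}$ embeds each of $T_{q_0}\cQ$ and
$T_{Q_0}\cQ$ in $T_{g_0}G$. If we add to $\ell$ a function which is critical at $g_0$, with
Hessian $h$, then the restriction of $h$ is added to $B$. Now two subspaces of equal dimension
have a common complement, and a scalar product on the quotient by this complement defines an $h$
which pairs them non-degenerately. Each of the two determinants in question is therefore a
non-zero polynomial in $h$. Both can be made non-zero by a perturbation which is supported in
$K$ and has norm less than $\eps/2$. We include this perturbation in $\ell$ from now on.

The annihilators of $Y''$ and $X''$ under $B$ are complements of $X''$ and $Y''$, and $B$ is
block diagonal for these decompositions. After a linear change of $y'$, we can thus complete
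$x'$ and $y'$ to coordinates $x$ and $y$ on $\cQ$, centred at $q_0$ and $Q_0$, in which $B=I$.

Take $c$ from Proposition~\ref{nobridge}, for a number $\eps_0\leq\frac14$ to be fixed shortly,
and write $c=x'\cdot y'+Z(x',y')$. Let $0\leq\chi\leq1$ be a smooth function supported in $K$
and equal to $1$ near $g_0$. For $r>0$, put
\[
w_r(g)=r^2\,\chi(g)\,Z\Big(\frac{x'(\sigma(g))}{r},\frac{y'(\tau(g))}{r}\Big).
\]
In the lift of $w_r$ to any source fibre, the first argument of $Z$ depends only on $q$ and the
second only on $Q$. So the only second derivatives of $Z$ which enter the mixed Hessian are the
mixed ones. Hence $\|w_r\|_K\leq C\eps_0+O(r)$ as $r\rightarrow0$, where $C$ does not depend on
$Z$. We fix $\eps_0$ with $C\eps_0<\eps/2$.

We claim that $w=w_r$ and $\delta=r^3$ have the required property for all small $r$. If not,
there are $r_j\rightarrow0$ and interpolable $\ell^j$ with
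$\|\ell^j-\ell-w_{r_j}\|_K<r_j^3$. Let $S^j$ be the lift of $\ell^j$, and define on $\B$
\[
c^j(x,y)=r_j^{-2}\big(S^j(r_jx,r_jy)-S(r_jx,0)-S(0,r_jy)+S(0,0)\big).
\]
Each $c^j$ has a sweep, by Lemma~\ref{crossing}. There are three contributions to $c^j$. That of
$\ell$ tends to $x\cdot y$ in $C^2$, by Taylor's formula. That of $w_{r_j}$ equals $Z(x',y')$ for
large $j$. That of the remainder is $O(r_j)$, together with its first derivatives and its mixed
Hessian. So Proposition~\ref{reduction} applies and gives a bridge for $c$, which is
impossible. \qed

By Proposition~\ref{torus}, it follows in particular that for $n\geq2$ the generating functions
of optical time-one maps are nowhere dense, in the twist topology, among the functions
satisfying (\ref{twist}).

The assumption on the orbit cannot be omitted. In dimension one there is Moser's theorem. For
the additive group $\R^n$, whose only orbit is a point, every $\ell$ with positive definite
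Hessian is interpolated by $L=\ell$. Nor can the twist topology be replaced by the $C^3$
topology. This follows from a standard argument, which we include for comparison.

\begin{prop}\label{open}
Let $S$ satisfy (\ref{twist}), and let its twist map $f$ be the time-one map of a smooth optical
Hamiltonian $H$. Fix a compact set $K\subset(\R^n\times\R^n)/\Z^n$. If $w$ is smooth, supported
in $K$ and sufficiently small in $C^3$, then the twist map of $S+w$ is also the time-one map of
an optical Hamiltonian.
\end{prop}

\pf Let $f_t$ be the twist map of $S+tw$, and let $q_t(Q,P)$ solve
$P=\partial(S+tw)/\partial Q$. By the Hamilton--Jacobi equation, the isotopy $f_t$ is generated
by the Hamiltonian $J_t(Q,P)=-w(q_t(Q,P),Q)$. This function is supported in a fixed compact set.
On that set $q_t$ is bounded in $C^2$, so $J_t$ is small in $C^2$. If $\varphi_t$ is the flow of
$H$, the isotopy $\varphi_t\circ f^{-1}\circ f_t$ runs from the identity to $f_1$. It is
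generated by $H_t+J_t\circ f\circ\varphi_t^{-1}$, which is optical. \qed

\section{Discussion and outlook}

Discrete Lagrangian mechanics on a groupoid is thus strictly richer than the convex
time-dependent mechanics of its algebroid, as soon as some orbit has dimension two or more. In
particular, results about twist maps in higher dimensions cannot in general be obtained by
suspending the map to a Tonelli system. The symmetry assumption of Bialy and Polterovich cannot
even be relaxed to approximate symmetry, since in Theorem~\ref{thm1} the matrix $-S_{12}$ is
arbitrarily close to the identity.

There is also a consequence for optimal transport. Costs which are least actions come with a
displacement interpolation \cite{BB}. The function $S$ of Theorem~\ref{thm1} is a real analytic,
non-degenerate cost on $\R^n$, twisted in both variables. Our proof shows that it has no sweep.
So it is not the least action of any $C^2$ Lagrangian on $\R^n$, periodic or not, which is
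superlinear, satisfies the Legendre condition, and has minimizers that are extremals. Indeed, the
minimizers would have initial momentum $-\partial S/\partial q$, and would then form a family as
in Definition~\ref{interp}.

Several questions are left open. Our perturbations have small mixed Hessian, but their pure
second derivatives are large on small sets. The maps of Theorem~\ref{thm1} are therefore close to
free motion in $C^0$ and not in $C^1$. We do not know whether a perturbation of $S$ which is
small in $C^2$ can destroy interpolability. This case lies between Theorem~\ref{thm2} and
Proposition~\ref{open}. The proof uses the Legendre condition through (S3), so it says nothing
about regular Lagrangians with an indefinite Hessian. Finally, it does not exclude that an
iterate or a symplectic conjugate of the map is optical.

\section*{Appendix:\ \ Two technical proofs}

We begin with Lemma~\ref{graph}. Let $(\delta x,\delta y)\in\ker Dz_t$. By (S3) and the bound on
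$c_{xy}$, we have $\delta x\cdot\delta y\geq-\frac12|\delta x||\delta y|$, and hence
\begin{equation}
|\delta x+\delta y|^2\geq\tfrac12\big(|\delta x|^2+|\delta y|^2\big). \label{minty}
\end{equation}
So for each $t$, the map $(x,y)\mapsto(z_t(x,y),x+y)$ has injective differential. It is a local
diffeomorphism, because the dimensions agree. Consider the closed subset
\[
\Sigma=\{(t,x,y)\in[0,1]\times\B\mid z_t(x,y)=z_t(0,0)\}.
\]
By the inverse function theorem with a continuous parameter, the map $(t,x,y)\mapsto(t,x+y)$ is a
local homeomorphism from $\Sigma$ to $[0,1]\times\R^n$. Its local inverses are $C^1$ in $m=x+y$,
with derivatives which are continuous in $(t,m)$. By (\ref{minty}), these derivatives have norm
at most $\sqrt2$.

For $|m|\leq1$, lift the segment $s\mapsto(t,sm)$ to $\Sigma$, starting from $(t,0,0)$. Any
partial lift is $\sqrt2$-Lipschitz in $s$, so it stays in the closed ball of radius $\sqrt2$, a
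compact subset of $\B$. The lift therefore exists on the whole of $[0,1]$. Let $(x_t(m),y_t(m))$
be its endpoint. Covering the lift by finitely many domains of local inverses, we see that this
endpoint is given by a single local inverse near each $(t,m)$. This proves the regularity and the
Lipschitz bound. The values for $t=0$ and $t=1$ follow from (S1).

We come to Lemma~\ref{osc}. Choose smooth functions $h$, $\chi$ and $e$ on $\R/\Z$ such that
\begin{gather*}
|h|\leq1,\quad \int h=0,\qquad 0\leq\chi\leq1,\qquad e\geq0,\quad\int e=1,\\
h=1\ \mbox{on the support of }\chi,\qquad \chi=1\ \mbox{on the support of }e.
\end{gather*}
Fix an integer $\nu>6M/\eps$. For $1\leq j\leq\nu$, define functions on $\T^\nu$ by
\begin{align*}
h_j&=\chi(\theta_1)\cdots\chi(\theta_{j-1})\,h(\theta_j),\\
e_j&=e(\theta_1)\cdots e(\theta_{j-1})\,\big(e(\theta_j)-1\big).
\end{align*}
We claim that
\begin{equation}
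\sum_je_j\geq-1,\qquad\sum_jh_j\geq-1,\qquad\Big|\sum_j(-1)^jh_j\Big|\leq2,\qquad
\int_{\T^\nu}h_ie_j=\delta_{ij}. \label{claims}
\end{equation}
The first sum telescopes to $e(\theta_1)\cdots e(\theta_\nu)-1$. For the next two, fix $\theta$
and let $J\leq\nu$ be the largest index with $\chi(\theta_1)\cdots\chi(\theta_{J-1})\neq0$. Then
$h_j=0$ for $j>J$, while $h(\theta_j)=1$ for $j<J$. Therefore
\[
1\geq h_1\geq\cdots\geq h_{J-1}\geq0,\qquad|h_J|\leq1,
\]
and both inequalities follow. For $i\neq j$, the integral of $h_ie_j$ over $\theta_{\max(i,j)}$
vanishes. For $i=j$, the integral is $(\int\chi e)^{j-1}\int h(e-1)=1$.

The last factors of $h_j$ and $e_j$ have mean value zero, so they have periodic second
primitives. Let $\hat h_j$ and $\hat e_j$ be obtained by replacing the last factors by these
primitives. For a large integer $\Lambda$, substitute
\[
\theta_j=\Lambda^j\big(a+(-1)^jb\big),
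\]
and define functions on $\T^2$ by
\[
W=\frac{\eps}{3}\sum_j\Lambda^{-2j}\hat h_j,\qquad\phi=\frac12\sum_j\Lambda^{-2j}\hat e_j .
\]
When the $j$-th term is differentiated twice, any contribution in which a derivative falls on
some $\theta_i$ with $i<j$ is $O(\Lambda^{-1})$. Up to errors which are uniformly
$O(\Lambda^{-1})$, we thus have
\begin{align*}
W_{aa}&=W_{bb}=\frac{\eps}{3}\sum_jh_j, & W_{ab}&=\frac{\eps}{3}\sum_j(-1)^jh_j,\\
\phi_{aa}&=\phi_{bb}=\frac12\sum_je_j, & \phi_{ab}&=\frac12\sum_j(-1)^je_j .
\end{align*}

For any continuous function $F$ on $\T^\nu$, the integral of $F(\theta(a,b))$ over $\T^2$ tends to
$\int_{\T^\nu}F$ as $\Lambda\rightarrow\infty$. It suffices to check this for characters, where it
holds because $\sum_jk_j\Lambda^j\neq0$ for fixed $k\in\Z^\nu\setminus\{0\}$ and large $\Lambda$.
By (\ref{claims}), we conclude that
\[
\int_{\T^2}\phi_{ab}W_{ab}\longrightarrow\frac{\eps\nu}{6}>M .
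\]
For large $\Lambda$, all the inequalities in (\ref{phicond}) and (\ref{Wcond}) therefore hold
strictly. They continue to hold when $\phi$ and $W$ are replaced by trigonometric polynomials
which are close enough to them in $C^2$. This completes the proof.

\end{document}
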